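\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\allowdisplaybreaks

\begin{document}

\title[Stochastic fluids with measurable growth]
{Stochastic generalized Newtonian fluids with measurable growth}
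\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an incompressible fluid, driven by multiplicative noise, whose
power-law index depends on time, on position, and on a concentration that is
carried by the flow, with or without diffusion. We prove that global weak
martingale solutions exist in any bounded Lipschitz domain of $\R^d$, as long
as the index stays in a compact subinterval of $(2d/(d+2),\infty)$. The index
need only be measurable in space and time, and its oscillation is
unrestricted. The lower bound is that of the deterministic theory for a
constant index. The proof combines an auxiliary non-degenerate system,
stochastic compactness, and de Rham's theorem. Its main step, strong
convergence of the strain rates, uses an $L^2$-isometry attached to the linear
Stokes system in place of Lipschitz truncation.
\end{abstract}

\maketitle
\tableofcontents

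\section{Introduction}

\subsection{Background}

Many fluids become thinner or thicker under shear, and in some of them the
strength of this effect varies from point to point. In an electrorheological
fluid it is set by an applied electric field \cite{Ru}. In the synovial fluid
of the joints it depends on the concentration of hyaluronan \cite{HMPR}. In a
flow of two immiscible liquids it jumps across a moving interface. A standard
model for the viscous stress is
\begin{equation}\label{eq:power}
 \bS=\bigl(\delta+|Du|^2\bigr)^{\frac{p-2}{2}}Du,\qquad
 p=p(t,x,c)\in[p^-,p^+],\quad 0\le\delta\le1,
\end{equation}
where $Du$ is the symmetric gradient of the velocity $u$ and $c$ is a
concentration. The shear-thinning range $p<2$ is the one most often met in
applications.

For constant $p$ and deterministic forcing, the existence theory is well
developed. Monotone operator theory applies if $p\ge(3d+2)/(d+2)$, because the
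solution is then an admissible test function. Wolf \cite{Wo} reached
$p>(2d+2)/(d+2)$ by truncating the velocity. Diening, R\r{u}\v{z}i\v{c}ka and
Wolf \cite{DRW} reached
\begin{equation}\label{eq:threshold}
 p>\frac{2d}{d+2}
\end{equation}
by parabolic Lipschitz truncation; see also \cite{BDS}. This is exactly the
range in which $W^{1,p}$ embeds compactly in $L^2$. In three dimensions the
three thresholds are $11/5$, $8/5$ and $6/5$.

The purpose of this paper is to reach \eqref{eq:threshold} when the index is
variable, discontinuous and coupled to the flow, and the forcing is random.

\subsection{Variable indices}

For steady flows with a log-H\"older continuous index, \eqref{eq:threshold}
was obtained in \cite{DMS}. The unsteady theories in \cite{Ru,Ka} also require
at least log-H\"older continuity. Continuity in time is dispensed with in
\cite{BGSW}, for $p^-\ge(3d+2)/(d+2)$. In that same range, very general growth
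conditions are treated in \cite{CGSW}. The compensated compactness method of
Zhikov and Pastukhova \cite{Zh,Pa} allows measurable indices, with the lower
bound $(3+\sqrt{39})/5\approx1.85$ when $d=3$.

When $p$ depends on a diffusing concentration, weak solutions were constructed
for steady flows with $p^->d/2$ in \cite{BP}, and for unsteady flows with
$p^->(d+2)/2$ in \cite{Ko}. These bounds serve to make $c$ H\"older
continuous, and the second one excludes all shear-thinning fluids. For two
immiscible non-Newtonian fluids, measure-valued solutions are constructed
in \cite{Ab}.

\subsection{Stochastic forcing}

The periodic problem with constant $p$ and additive noise was studied in
\cite{TY}. Breit \cite{Br} constructed martingale solutions in bounded
domains, with multiplicative noise, for constant $p>(2d+2)/(d+2)$. For a
regular variable index on the three-dimensional torus, Breit and Gmeineder
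\cite{BG} require $p^->9/5$. Convex integration reaches smaller constant
exponents \cite{LZ}, but gives solutions outside the energy class.

To our knowledge, existence in the full range \eqref{eq:threshold} has remained
open for three-dimensional unsteady flows in each of the following situations:
a constant index with multiplicative noise; a measurable index without noise;
and a concentration-dependent index without noise. Theorem \ref{thm:main}
settles all three.

\subsection{Strong convergence of the gradient}

We use the strategy of Bendahmane, Karlsen and Mrou\'e \cite{BKM} for a
stochastic model of cardiac electromechanics. There, a Stokes-type system has
coefficients that depend on an internal variable, and the gradient of its
solution enters a second equation nonlinearly. The authors solve a
non-degenerate auxiliary system and pass to almost surely convergent copies.
They then return to the Stokes-type equation to turn compactness of the
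internal variable into \emph{strong} convergence of the gradient. The
pressure, for which no uniform bound is available, is recovered last by de
Rham's theorem. In our problem the concentration is the internal variable.

In \cite{BKM}, strong convergence comes from testing with the difference
between the approximation and its limit. That test is not admissible here, and
the new part of this paper is a substitute for it. Let $e_n$ and $s_n$ be the
oscillations of the strain rate and of the stress. For each $\kappa>0$, the
Stokes system with viscosity $\kappa$ provides an $L^2$-isometry that
asymptotically maps $\kappa e_n-s_n$ to $\kappa e_n+s_n$. This relation
survives restriction to an \emph{arbitrary measurable set}. We can therefore
choose $\kappa$ separately on each set where the growth of the stress is
roughly constant. No singular integral or maximal function has to act on a
variable exponent space.

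Several ingredients have precedents. The variables $\kappa e\pm s$ are those
of Minty \cite{Mi}. Singular integrals were used to replace inadmissible test
functions by Iwaniec and Sbordone \cite{IS}. Choosing a good truncation level
among many is standard in Lipschitz truncation \cite{DMS}, and a truncated
div--curl argument appears in \cite{CDM}. We also use two classical devices:
retarding the transport velocity, as in \cite{CKN}, and subtracting a
stochastic convolution.

\subsection{Problem to be solved and main result}

Let $\cO\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, let
$T>0$, and put $Q=(0,T)\times\cO$. We consider
\begin{equation}\label{eq:system}
\boxed{
\begin{aligned}
 &du+\bigl[\Div(u\otimes u)-\Div\bS(t,x,c,Du)+\nabla\pi\bigr]dt
   =f\,dt+\beta(u)\,dW,\\
 &\Div u=0,\qquad
  \partial_tc+\Div(cu)-\Div\bigl(\bK(c,Du)\nabla c\bigr)=0
  \qquad\text{in }Q,
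\end{aligned}}
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{eq:data}
 u=0,\quad \bK\nabla c\cdot\mathbf n=0\quad\text{on }\partial\cO,
 \qquad u(0)\sim\mu_0,\quad c(0)=c_0 .
\end{equation}

Let $\cV$ be the space of solenoidal fields in $C_c^\infty(\cO)^d$. Its
closures in $L^2$ and in $W_0^{1,s}$ are denoted by $H$ and $V_s$. We write
$(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of
$L^2(\cO)$, and $\Sym$ for the symmetric $d\times d$ matrices. Conjugate
exponents carry a prime. Our conventions are $(a\otimes b)_{ij}=a_ib_j$ and
$(\Div G)_i=\sum_j\partial_jG_{ij}$. The arguments $(t,x)$ are usually
suppressed. We make the following assumptions, with a constant $C_0\ge1$.

\medskip
\noindent{\bf (A.1)} The function $\Phi:Q\times[0,1]\times[1,\infty)\to[1,\infty)$
is measurable in $(t,x)$ and continuous in $c$, and $\Phi(c,1)=1$. There are
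exponents $1<p^-\le p^+<\infty$ such that
\[
 \varrho\mapsto\Phi(c,\varrho)\varrho^{-p^-}\ \text{is nondecreasing},\qquad
 \varrho\mapsto\Phi(c,\varrho)\varrho^{-p^+}\ \text{is nonincreasing}.
\]

\noindent{\bf (A.2)} The stress $\bS:Q\times[0,1]\times\Sym\to\Sym$ is
measurable in $(t,x)$ and continuous in $(c,D)$, and
\begin{gather*}
 |\bS(c,D)|\le C_0\frac{\Phi(c,1+|D|)}{1+|D|},\qquad
 \bS(c,D):D\ge\frac{\Phi(c,1+|D|)}{C_0}-C_0,\\
 \bigl(\bS(c,D_1)-\bS(c,D_2)\bigr):(D_1-D_2)>0\qquad\text{if }D_1\ne D_2 .
\end{gather*}

\noindent{\bf (A.3)} Either $\bK\equiv0$ (the \emph{transport case}), or
$\bK:[0,1]\times\Sym\to\R^{d\times d}$ is continuous with $|\bK|\le C_0$ and
$\bK\xi\cdot\xi\ge|\xi|^2/C_0$ (the \emph{diffusive case}).

\medskip
\noindent{\bf (A.4)} $W=\sum_kW_k\psi_k$ is a cylindrical Wiener process over
a separable Hilbert space $\U$ with orthonormal basis $\{\psi_k\}$. The
coefficient $\beta$ is a Lipschitz map from $H$ into the Hilbert--Schmidt
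operators $L_2(\U,H)$.

\medskip
\noindent{\bf (A.5)} $f\in L^2(Q)^d$, the function $c_0:\cO\to[0,1]$ is
measurable, and $\mu_0$ is a probability measure on $H$ with finite fourth
moment.

\medskip
The law \eqref{eq:power} corresponds to $\Phi=\varrho^{p(t,x,c)}$. The notion
of solution in the next theorem is given in Definition \ref{def:sol}.

\begin{thm}[global existence]\label{thm:main}
Suppose that {\bf (A.1)}--{\bf (A.5)} hold and that
\[
 p^->\frac{2d}{d+2}.
\]
Then \eqref{eq:system}, \eqref{eq:data} has a weak martingale solution. If
$\beta=0$ and $\mu_0=\delta_{u_0}$, the solution can be taken deterministic,
and for all $t\in[0,T]$ it satisfies
\begin{equation}\label{eq:energy-ineq}
 \tfrac12\norm{u(t)}^2+\int_0^t\!\!\int_\cO\bS(c,Du):Du\,dx\,ds
 \le\tfrac12\norm{u_0}^2+\int_0^t(f,u)\,ds .
\end{equation}
\end{thm}

Section \ref{sec:def} defines solutions. Approximations are built in Section
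\ref{sec:approx}, estimated in Section \ref{sec:apriori}, and shown to be
tight in Section \ref{sec:tight}. Section \ref{sec:strong} contains the
deterministic compactness theorem for the strain rates, and can be read on its
own. We pass to the limit and recover the pressure in Section \ref{sec:limit}.
Examples are collected in Section \ref{sec:examples}.

\section{Notion of solution}\label{sec:def}

With a no-slip condition, the pressure is in general only a distribution in
time. We therefore work with its primitive $\cP$, so that $\pi=\partial_t\cP$.

\begin{defi}[weak martingale solution]\label{def:sol}
A weak martingale solution of \eqref{eq:system}, \eqref{eq:data} consists of a
probability space with a complete right-continuous filtration, a cylindrical
Wiener process $W$ for that filtration, and adapted processes $u,c,\cP$ such
that:
\begin{enumerate}
\item a.s., $u$ is weakly continuous in $H$ and lies in
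$L^{p^-}(0,T;V_{p^-})$; the law of $u(0)$ is $\mu_0$; and
\[
 \E\Bigl[\Bigl(\sup_{t\le T}\norm{u(t)}^2
 +\int_Q\Phi(c,1+|Du|)\Bigr)^2\Bigr]<\infty ;
\]
\item a.s., $c$ is weakly continuous in $L^2(\cO)$ and $0\le c\le1$; in the
diffusive case, also $c\in L^2(0,T;H^1(\cO))$;
\item for some $q>1$, a.s., $\cP\in C([0,T];L^q(\cO))$ and $\int_\cO\cP\,dx=0$;
\item a.s., for all $t\in[0,T]$, $\varphi\in C_c^\infty(\cO)^d$ and
$\psi\in C^\infty(\overline\cO)$,
\begin{align}
 &(u(t),\varphi)+\int_0^t\!\!\int_\cO\bigl(\bS(c,Du)-u\otimes u\bigr):\nabla\varphi
   -\int_\cO\cP(t)\Div\varphi\label{eq:weak-u}\\
 &\qquad\qquad=(u(0),\varphi)+\int_0^t(f,\varphi)\,ds
   +\Bigl(\int_0^t\beta(u)\,dW,\varphi\Bigr),\notag\\
 &(c(t),\psi)+\int_0^t\!\!\int_\cO\bigl(\bK(c,Du)\nabla c-cu\bigr)\cdot\nabla\psi
   =(c_0,\psi).\label{eq:weak-c}
\end{align}
\end{enumerate}
In the transport case the term with $\bK$ is absent.
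\end{defi}

\begin{rem}
Set
\begin{equation}\label{eq:q0}
 q_0=\min\{p^-,(p^+)'\}\in(1,2].
\end{equation}
By {\bf (A.1)}, $\varrho^{p^-}\le\Phi(c,\varrho)\le\varrho^{p^+}$. Hence, with
$N=\Phi(c,1+|D|)$,
\begin{equation}\label{eq:growth}
 1+|D|\le N^{1/p^-}\le N^{1/q_0},\qquad
 |\bS(c,D)|\le C_0N^{1-1/p^+}\le C_0N^{1/q_0}.
\end{equation}
Thus every integral above is well defined. Note also that {\bf (A.1)} makes
$\Phi$ jointly continuous in $(c,\varrho)$.
\end{rem}

\section{Approximate solutions}\label{sec:approx}

Fix a stochastic basis carrying $W$ and an $\mathcal F_0$-measurable $u_0$
with law $\mu_0$. We remove the degeneracy of the stress by adding a small term
of constant growth $r=\max\{2,p^+\}$. We decouple the two equations by a time
delay, and project the transport velocity onto a Faedo--Galerkin space.

Choose an orthonormal basis of $H$ contained in $\cV$, and let $P_n$ be the
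orthogonal projection onto the span of its first $n$ elements. Put
$\theta_ng(t)=g(t-1/n)$ for $t\ge1/n$, and $\theta_ng(t)=0$ for $t<1/n$. Define
\begin{equation}\label{eq:coeff}
\begin{gathered}
 b_n=\frac{P_n\theta_nu_n}{1+n^{-1}\norm{\theta_nu_n}},\qquad
 K_n=\bK(\theta_nc_n,\theta_nDu_n),\qquad S_n=\bS(c_n,Du_n),\\
 \Sigma_n=S_n+n^{-1}|Du_n|^{r-2}Du_n-u_n\otimes b_n,\qquad
 M_n(t)=\int_0^t\beta(u_n)\,dW .
\end{gathered}
\end{equation}
The auxiliary system is, for $\varphi\in V_r$ and
$\psi\in C^\infty(\overline\cO)$,
\begin{align}
 &(u_n(t),\varphi)+\int_0^t\!\!\int_\cO\Sigma_n:\nabla\varphi
 =(u_n(0),\varphi)+\int_0^t(f,\varphi)\,ds+(M_n(t),\varphi),\label{eq:app-u}\\
 &(c_n(t),\psi)+\int_0^t\!\!\int_\cO(K_n\nabla c_n-c_nb_n)\cdot\nabla\psi
 =(c_0,\psi),\label{eq:app-c}
\end{align}
with $u_n(0)=u_0$.

We use the following case of \cite[Theorems 4.2.4 and 4.2.5]{PR}. Let
$V\subset H\subset V^*$ be a Gelfand triple. Let $A(t,\omega):V\to V^*$ be
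progressively measurable, hemicontinuous and monotone, with
\[
 \langle Av,v\rangle\ge a\norm v_V^r-C\norm v^2-g(t),\qquad
 \norm{Av}_{V^*}\le C\norm v_V^{r-1}+g(t)^{1/r'},
\]
for deterministic $a,C>0$ and $0\le g\in L^1(0,T)$. Then $du+Au\,dt=\beta(u)\,dW$,
$u(0)=u_0$, has a unique adapted solution in
$L^2(\Omega;C([0,T];H))\cap L^r(\Omega\times(0,T);V)$, and It\^o's formula
holds for $\norm u^2$.

\begin{lem}[solvability of the auxiliary system]\label{lem:approx}
For each $n$, the system \eqref{eq:coeff}--\eqref{eq:app-c} has an adapted
solution with $u_n\in C([0,T];H)\cap L^r(0,T;V_r)$,
$c_n\in C([0,T];L^2(\cO))$ and $0\le c_n\le1$ a.s. In the diffusive case,
$\norm{\nabla c_n}_{L^2(Q)}^2\le C_0|\cO|$. In the transport case,
$\norm{c_n(t)}=\norm{c_0}$. Moreover,
\begin{equation}\label{eq:ito}
\begin{split}
 &\norm{u_n(t)}^2+2\int_0^t\!\!\int_\cO\bigl(S_n:Du_n+n^{-1}|Du_n|^r\bigr)\\
 &\qquad=\norm{u_0}^2+\int_0^t\bigl(2(f,u_n)+\norm{\beta(u_n)}_{L_2}^2\bigr)ds
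 +2\int_0^t(u_n,\beta(u_n)\,dW).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Suppose that the solution is known up to time $j/n$, where $j\ge0$. Then $b_n$
and $K_n$ are known, and progressively measurable, up to time $(j+1)/n$. The
field $b_n$ takes values in a finite-dimensional subspace of $\cV$, and
$\norm{b_n}\le n$. So $b_n$ is bounded in $C^1(\overline\cO)$ by a
deterministic constant.

Equation \eqref{eq:app-c} is now linear. In the transport case it is solved by
the measure-preserving flow of $b_n$. In the diffusive case it is uniformly
parabolic, and the stated bounds follow from the weak maximum principle and the
energy identity. In both cases the solution on $[0,t]$ depends continuously on
the restrictions of the coefficients to $[0,t]$, in the $L^2$ topology. Hence
$c_n$ is adapted.

With $b_n$ and $c_n$ given, define $A$ on $V_r$ by
\[
 \langle Av,\varphi\rangle=\int_\cO\bigl(\bS(c_n,Dv)+n^{-1}|Dv|^{r-2}Dv
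 -v\otimes b_n\bigr):\nabla\varphi-(f,\varphi).
\]
Since $\int_\cO v\otimes b_n:\nabla v=0$, this operator is monotone. Korn's
inequality and {\bf (A.2)} give coercivity. The growth bound holds because
$|\bS(c,D)|\le C_0(1+|D|)^{r-1}$ and $r\ge2$. The quoted theorem yields $u_n$
and \eqref{eq:ito} up to time $\min\{(j+1)/n,T\}$. By uniqueness, this extends
the solution already found.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

From now on $C$ is independent of $n$. Set
\begin{equation}\label{eq:En}
 \cE_n=\sup_{t\le T}\norm{u_n(t)}^2
 +\int_Q\bigl(\Phi(c_n,1+|Du_n|)+n^{-1}|Du_n|^r\bigr).
\end{equation}

\begin{lem}\label{lem:energy}
We have $\E\,\cE_n^2\le C$ and $\E\norm{M_n}_{C^{1/5}([0,T];H)}^4\le C$.
\end{lem}

\begin{proof}
Let $\tau$ be the first time at which $\norm{u_n}\ge R$, or $T$ if there is no
such time. Let $Y(t)$ be the quantity \eqref{eq:En} computed on
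$[0,t\wedge\tau]$. Insert {\bf (A.2)} in \eqref{eq:ito}, take the supremum in
time, and square. The Burkholder--Davis--Gundy (BDG) inequality and
$\norm{\beta(v)}_{L_2}\le C(1+\norm v)$ give
\[
 \E\,Y(t)^2\le C+C\,\E\int_0^{t\wedge\tau}\norm{u_n}^4\,ds
 \le C+C\int_0^t\E\,Y(s)^2\,ds .
\]
The middle expression is finite. Gr\"onwall's lemma and $R\to\infty$ prove the
first bound. The BDG inequality then gives
$\E\norm{M_n(t)-M_n(s)}^4\le C|t-s|^2$, and Kolmogorov's criterion proves the
second.
\end{proof}

The hypothesis on $p^-$ says that $\ell:=p^-(d+2)/d>2$. Fix
\begin{equation}\label{eq:q}
 1<q<q_0\quad\text{with}\quad q\le\frac{2\ell}{\ell+2},\qquad
 \text{and put}\quad\alpha=\min\Bigl\{\frac15,\frac1{q'}\Bigr\}.
\end{equation}
Note that $q<r'$. Let $\V$ be the closure of $\cV$ in $H^m(\cO)^d$, for an
integer $m>1+d/2$. Then $H$ embeds compactly in $\V^*$.

\begin{lem}\label{lem:pathwise}
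Almost surely,
\begin{gather}
 \norm{u_n}_{L^{p^-}(0,T;V_{p^-})}+\norm{u_n}_{L^\ell(Q)}
 +\norm{c_n}_{C^{1/2}([0,T];(H^1)^*)}\le C(1+\cE_n),\label{eq:b1}\\
 \norm{n^{-1}|Du_n|^{r-1}}_{L^{r'}(Q)}\le n^{-1/r}\cE_n^{1/r'},\label{eq:b2}\\
 \norm{u_n-M_n}_{C^\alpha([0,T];\V^*)}\le C(1+\cE_n)^2.\label{eq:b3}
\end{gather}
\end{lem}

\begin{proof}
The bounds on $u_n$ in \eqref{eq:b1} follow from \eqref{eq:growth}, Korn's
inequality, and the Gagliardo--Nirenberg inequality
\[
 \norm{v}_{L^\ell(\cO)}^\ell
 \le C\norm{\nabla v}_{L^{p^-}(\cO)}^{p^-}\norm v^{2p^-/d}.
\]
Since $\norm{b_n}\le\norm{\theta_nu_n}$, the flux in \eqref{eq:app-c} is
bounded in $L^2(Q)$ by $C(1+\cE_n)$. This gives the bound on $c_n$. Estimate
\eqref{eq:b2} is immediate from \eqref{eq:En}. Together with
\eqref{eq:growth} and H\"older's inequality, these bounds give
$\norm{\Sigma_n}_{L^q(Q)}\le C(1+\cE_n)^2$. Now \eqref{eq:b3} follows from
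\eqref{eq:app-u}.
\end{proof}

\section{Tightness and a.s.~representations}\label{sec:tight}

In order to argue path by path, we remove the noise by means of the linear
stochastic Stokes system. Let $z_n\in C([0,T];H)\cap L^2(0,T;V_2)$ be the
solution of
\begin{equation}\label{eq:z}
 (z_n(t),\varphi)+\int_0^t(\nabla z_n,\nabla\varphi)\,ds=(M_n(t),\varphi),
 \qquad\varphi\in V_2 .
\end{equation}
Choose a Hilbert space $\U_0\supset\U$ with Hilbert--Schmidt embedding. We
regard $X_n=(u_n,c_n,M_n,z_n,W,\cE_n)$ as a random element of the Polish space
\begin{align*}
 \mathcal X={}&\bigl[C([0,T];\V^*)\cap L^2(0,T;H)\bigr]\times C([0,T];(H^1)^*)\\
 &\times C([0,T];\V^*)\times L^2(0,T;V_2)\times C([0,T];\U_0)\times\R .
\end{align*}
It is important that $z_n$ is given the \emph{norm} topology of
$L^2(0,T;V_2)$.

\begin{lem}\label{lem:tight}
The laws of $X_n$ are tight on $\mathcal X$.
\end{lem}

\begin{proof}
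We treat the components separately. For $W$ and $\cE_n$ the claim is clear.
For $c_n$ and $M_n$ it follows from Lemmas \ref{lem:energy} and
\ref{lem:pathwise} and the Arzel\`a--Ascoli theorem.

By the same lemmas, $u_n$ is bounded in probability in
\[
 C^\alpha([0,T];\V^*)\cap L^\infty(0,T;H)\cap L^{p^-}(0,T;V_{p^-}).
\]
Bounded subsets of this space are relatively compact in $C([0,T];\V^*)$. Since
$V_{p^-}$ embeds compactly in $H$, we have
$\norm v\le\eta\norm v_{V_{p^-}}+C_\eta\norm v_{\V^*}$ for every $\eta>0$. So
these subsets are relatively compact in $L^{p^-}(0,T;H)$, and, by the
$L^\infty$ bound, in $L^2(0,T;H)$.

It remains to consider $z_n$. Let $R_j$ be the projection onto the first $j$
eigenfunctions of the Stokes operator. It\^o's formula gives
\[
 2\,\E\int_0^T\norm{\nabla(I-R_j)z_n}^2dt\le\E\,\Gamma_j(u_n),\qquad
 \Gamma_j(v):=\int_0^T\norm{(I-R_j)\beta(v)}_{L_2}^2dt .
\]
The functionals $\Gamma_j$ are continuous on $L^2(0,T;H)$ and decrease to
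zero. By Dini's theorem, they converge uniformly on compact sets. Given
$\eta>0$, choose a compact set $\mathcal K\subset L^2(0,T;H)$ with
$P(u_n\notin\mathcal K)\le\eta$ for all $n$. Since
$\Gamma_j(u_n)\le C(1+\cE_n)$, Lemma \ref{lem:energy} gives
\[
 \E\,\Gamma_j(u_n)\le\sup_{\mathcal K}\Gamma_j+C\eta^{1/2}.
\]
Hence $(I-R_j)z_n\to0$ in $L^2(\Omega;L^2(0,T;V_2))$ as $j\to\infty$,
uniformly in $n$. For fixed $j$, the path $R_jz_n$ solves a finite-dimensional
linear equation, and depends continuously on $R_jM_n\in C([0,T];R_jH)$. The
latter sequence is tight by Lemma \ref{lem:energy}. Thus $z_n$ is uniformly
approximated in probability by tight sequences, and is itself tight.
\end{proof}

By the theorems of Prokhorov and Skorokhod, there are a subsequence and a new
probability space carrying variables with the same laws as $X_n$, which
converge a.s.\ in $\mathcal X$. Keeping the notation, except that the copy of
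$W$ is now called $W^n$, we have
\begin{equation}\label{eq:as}
 (u_n,c_n,M_n,z_n,W^n,\cE_n)\to(u,c,M,z,W,\cE)
 \qquad\text{a.s.\ in }\mathcal X .
\end{equation}
On the new space we define $b_n,K_n,S_n,\Sigma_n$ by \eqref{eq:coeff}. The path
regularity and bounds of Lemmas \ref{lem:approx} and \ref{lem:pathwise}, and
the identities \eqref{eq:app-u}, \eqref{eq:app-c}, \eqref{eq:En} and
\eqref{eq:z}, are Borel conditions on $X_n$. They therefore still hold, as does
Lemma \ref{lem:energy}. The last component of \eqref{eq:as} shows that
\begin{equation}\label{eq:supE}
 \sup_n\cE_n<\infty\qquad\text{a.s.}
\end{equation}

\section{Strong convergence of the strain rate}\label{sec:strong}

This section is deterministic, uses no boundary condition, and needs only
$p^->1$. Given $G$ and $g$, we say that $\partial_tw=\Div G+g$ holds
\emph{modulo gradients} if it holds when tested with every solenoidal
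$\varphi\in C_c^\infty(Q)^d$.

\begin{thm}[compactness of strain rates]\label{thm:compact}
Assume {\bf (A.1)} and {\bf (A.2)}, and let $q>1$ and $f\in L^1(Q)^d$. Let
$c_n:Q\to[0,1]$ converge in measure to $c$. Suppose that
\[
 w_n\to w,\qquad Z_n\to Z,\qquad H_n\to H_\infty\qquad\text{in }L^q(Q),
\]
where the $w_n$ are solenoidal vector fields, the $Z_n$ are symmetric matrix
fields, and the $H_n$ are matrix fields. Suppose that $E_n:=Dw_n+Z_n$ is an
integrable function, that
\[
 \Lambda:=\sup_n\int_Q\Phi(c_n,1+|E_n|)<\infty ,
\]
and that
\[
 \partial_tw_n=\Div\bigl(\bS(c_n,E_n)+H_n\bigr)+f\qquad\text{modulo gradients}.
\]
Then, with $E=Dw+Z$, we have $E_n\to E$ and $\bS(c_n,E_n)\to\bS(c,E)$ in
$L^1(Q)$.
\end{thm}

We may decrease $q$, and so assume $q<q_0$. It suffices to prove the
conclusion along a subsequence of an arbitrary subsequence. By
\eqref{eq:growth}, we may therefore assume that $c_n\to c$ a.e.\ and that
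\begin{equation}\label{eq:es}
 e_n:=E_n-E\rightharpoonup0,\qquad
 s_n:=\bS(c_n,E_n)-\overline S\rightharpoonup0\qquad\text{in }L^{q_0}(Q),
\end{equation}
for some symmetric $\overline S$. Put $v_n=w_n-w$, $y_n=Z_n-Z$ and
$h_n=H_n-H_\infty$. These three sequences tend to zero in $L^q(Q)$.
Subtracting the limit equation, we obtain
\begin{equation}\label{eq:diff}
 \Div v_n=0,\quad Dv_n=e_n-y_n,\quad
 \partial_tv_n=\Div(s_n+h_n)\ \text{ modulo gradients}.
\end{equation}

Choose $L$ so large that $\overline Q$ lies inside a period cell of
$\T=(\R/L\mathbb Z)^{1+d}$, and extend functions on $Q$ by zero. Frequencies on
$\T$ are denoted by $(\tau,\xi)$. Call a function $a(\tau,\xi)$ a
\emph{symbol} if it is smooth for $\xi\ne0$ and
\begin{equation}\label{eq:symbol}
 |\tau|^j|\xi|^{|\gamma|}\,|\partial_\tau^j\partial_\xi^\gamma a|\le A_{j,\gamma}
 \qquad\text{for }|\xi|\ge\pi/L\text{ and all }j,\gamma .
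\end{equation}
Its operator multiplies the Fourier coefficients with $\xi\ne0$ by $a$, and
annihilates those with $\xi=0$. Products of symbols are symbols.

\begin{lem}\label{lem:mult}
The operator of a symbol is bounded on $L^s(\T)$ for $1<s<\infty$, with norm
controlled by $d$, $s$, $L$ and finitely many $A_{j,\gamma}$. It is compact on
$L^s(\T)$ if, in addition, $a\to0$ as $|(\tau,\xi)|\to\infty$ with
$|\xi|\ge2\pi/L$.
\end{lem}

\begin{proof}
Multiply $a$ by a smooth function of $\xi$ that vanishes for $|\xi|\le\pi/L$
and equals one for $|\xi|\ge2\pi/L$. The product is smooth on $\R^{1+d}$ and
satisfies the Marcinkiewicz condition
$|\eta^\nu\partial_\eta^\nu a(\eta)|\le C_\nu$, where $\eta=(\tau,\xi)$. It is
thus an $L^s$ multiplier on $\R^{1+d}$ and, by transference, on $\T$
\cite[Corollary 6.2.5 and Theorem 4.3.7]{Gr}.

Let $\mathcal M$ be the operator, and let $\mathcal F_k$ be the Fej\'er
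operators. If $a\to0$ at infinity, then $\mathcal M(I-\mathcal F_k)\to0$ in
operator norm on $L^2$. These operators are uniformly bounded on each $L^s$.
By the Riesz--Thorin theorem, they tend to zero in norm on each $L^s$.
Since $\mathcal M\mathcal F_k$ has finite rank, $\mathcal M$ is compact.
\end{proof}

Write $a\odot\xi=\frac12(a\otimes\xi+\xi\otimes a)$, and let $P_\xi$ be the
orthogonal projection of $\R^d$ onto $\xi^\perp$. For $\kappa>0$ and a matrix
$G$, set
\[
 \Pi_\xi G=\frac{2\,(P_\xi G\xi)\odot\xi}{|\xi|^2},\qquad
 m_\kappa(\tau,\xi)=\frac{\kappa|\xi|^2}{2i\tau+\kappa|\xi|^2}.
\]
Let $\cT_\kappa$ be the operator with symbol $m_\kappa\Pi_\xi$, and define
\[
 U_\kappa=2\cT_\kappa-I .
\]

\begin{lem}\label{lem:iso}
$U_\kappa$ is an isometry of $L^2(\T;\Sym)$. Its norm on $L^q(\T)$ is bounded
independently of $\kappa$.
\end{lem}

\begin{proof}
If $G\in\Sym$ and $a\perp\xi$, then
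\[
 \Pi_\xi G:(a\odot\xi)=a\cdot G\xi=G:(a\odot\xi).
\]
So, on $\Sym$, $\Pi_\xi$ is the orthogonal projection onto
$\{a\odot\xi:a\perp\xi\}$. For $\xi\ne0$, the operator $U_\kappa$ multiplies by
$(2m_\kappa-1)\Pi_\xi-(I-\Pi_\xi)$. This matrix is unitary, because
\[
 |2m_\kappa-1|=\left|\frac{\kappa|\xi|^2-2i\tau}{\kappa|\xi|^2+2i\tau}\right|=1 .
\]
For $\xi=0$ it multiplies by $-1$. It preserves real fields, so Plancherel's
theorem gives the first claim.

The function $m_1$ is smooth away from the origin and invariant under
$(\tau,\xi)\mapsto(\lambda^2\tau,\lambda\xi)$, so it satisfies
\eqref{eq:symbol}. Since $m_\kappa(\tau,\xi)=m_1(\tau/\kappa,\xi)$, the same
constants serve for every $\kappa$. Now apply Lemma \ref{lem:mult}.
\end{proof}

The next lemma is the only place where the equation is used.

\begin{lem}[localization to measurable sets]\label{lem:local}
For every $\kappa>0$ and every measurable $Y\subset Q$,
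\begin{equation}\label{eq:local}
 U_\kappa\bigl(\one_Y(\kappa e_n-s_n)\bigr)-\one_Y(\kappa e_n+s_n)\to0
 \qquad\text{in }L^q(\T).
\end{equation}
\end{lem}

\begin{proof}
Introduce the differential operators
\[
 \cL=(2\partial_t-\kappa\Delta)\Delta,\qquad
 \cN=(\Delta-\nabla\Div)\Div .
\]
For $\psi\in C_c^\infty(Q)^d$, the field $(\Delta-\nabla\Div)\psi$ is
solenoidal. Testing \eqref{eq:diff} with it gives
$\partial_t\Delta v_n=\cN(s_n+h_n)$. Also, $\cN Dv_n=\frac12\Delta^2v_n$,
because $\Div v_n=0$. Hence, in $\mathcal D'(Q)$,
\[
 \cL v_n=-2\cN F_n,\qquad
 F_n:=\kappa e_n-s_n-\kappa y_n-h_n ,
\]
and $F_n\rightharpoonup0$ in $L^q(Q)$.

Let $\zeta\in C_c^\infty(Q)$. Multiply the last equation by $\zeta$ and move
the derivatives outside by Leibniz's rule. This gives, on $\T$,
\begin{equation}\label{eq:comm}
 \cL(\zeta v_n)=-2\cN(\zeta F_n)+\rho_n .
\end{equation}
Each component of $\rho_n$ is a fixed finite sum of terms of two kinds, in
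which $\chi\in C_c^\infty(Q)$ and $v_n$, $F_n$ stand for their components:
\begin{itemize}
\item[(a)] $\partial_t^j\partial_x^\gamma(\chi v_n)$, with $j=1$, $|\gamma|\le1$,
or $j=0$, $|\gamma|\le3$;
\item[(b)] $\partial_x^\gamma(\chi F_n)$, with $|\gamma|\le2$.
\end{itemize}

On the Fourier side, $\cL$ multiplies by $-(2i\tau+\kappa|\xi|^2)|\xi|^2$,
$\cN$ maps $G$ to $-i|\xi|^2P_\xi G\xi$, and $D$ maps $a$ to $i\,a\odot\xi$.
Thus $-2\kappa D\cL^{-1}\cN=\cT_\kappa$ on the modes with $\xi\neq0$. The field
$D(\zeta v_n)$ has no modes with $\xi=0$,so \eqref{eq:comm} gives
\[
 \kappa D(\zeta v_n)=\cT_\kappa(\zeta F_n)+\kappa D\cL^{-1}\rho_n .
\]
The last term consists of the multipliers
\[
 \frac{\xi_k\,\tau^j\xi^\gamma}{(2i\tau+\kappa|\xi|^2)|\xi|^2},
\]
applied to $\chi v_n$ or to $\chi F_n$. Each is the product of $m_\kappa$ or
$1-m_\kappa$ with a smooth homogeneous function of $\xi$ of degree at most
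zero. Each is therefore a symbol. The terms (a) tend to zero in $L^q$ because
$v_n\to0$ in $L^q$. For the terms (b), the symbol is
$O\bigl((|\tau|+|\xi|^2)^{-1/2}\bigr)$, so its operator is compact. These terms
tend to zero because $F_n\rightharpoonup0$.

Since $D(\zeta v_n)=\zeta(e_n-y_n)+v_n\odot\nabla\zeta$, and
$v_n,y_n,h_n\to0$ in $L^q$, we conclude that
\[
 \cT_\kappa\bigl(\zeta(\kappa e_n-s_n)\bigr)-\kappa\zeta e_n\to0
 \qquad\text{in }L^q(\T).
\]
Twice this expression is the left side of \eqref{eq:local}, with $\zeta$ in
place of $\one_Y$. Finally, let $1/s=1/q-1/q_0$. By \eqref{eq:es} and H\"older's
inequality, replacing $\zeta$ by $\one_Y$ changes that left side by at most
$C_\kappa\norm{\zeta-\one_Y}_{L^s}$ in $L^q$, uniformly in $n$. This can be made
arbitrarily small.
\end{proof}

If $e_n$ and $s_n$ were bounded in $L^2$, and \eqref{eq:local} held in $L^2$,
the isometry would give $\int_Ys_n:e_n\to0$. We now apply the isometry to the
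bounded part of these sequences.

\begin{lem}[truncated energy inequality]\label{lem:trunc}
Let $\kappa>0$, let $Y\subset Q$ be measurable, and let $A_n\subset Y$ be
measurable sets on which $|e_n|+|s_n|$ is bounded uniformly in $n$. Put
$g_n=\kappa^{1/2}|e_n|+\kappa^{-1/2}|s_n|$. Then, as $n\to\infty$,
\[
 \int_{A_n}s_n:e_n\le
 C_*\norm{g_n}_{L^{q'}(A_n)}\norm{g_n}_{L^q(Y\setminus A_n)}+o(1),
\]
where $C_*$ depends only on $d$, $q$ and $L$.
\end{lem}

\begin{proof}
Let $G_n^\pm=\kappa e_n\pm s_n$ and
$\mathcal R_n=U_\kappa(\one_{A_n}G_n^-)-\one_{A_n}G_n^+\in L^2(\T)$. By Lemma
\ref{lem:iso},
\[
 \norm{\one_{A_n}G_n^-}_{L^2}^2=\norm{\one_{A_n}G_n^++\mathcal R_n}_{L^2}^2
 \ge\norm{\one_{A_n}G_n^+}_{L^2}^2+2\int_{A_n}G_n^+:\mathcal R_n .
\]
Since $|G_n^+|^2-|G_n^-|^2=4\kappa\,s_n:e_n$, it follows that
\[
 4\kappa\int_{A_n}s_n:e_n\le2\norm{G_n^+}_{L^{q'}(A_n)}\norm{\mathcal R_n}_{L^q}.
\]
By Lemma \ref{lem:local},
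\[
 \mathcal R_n=\one_{Y\setminus A_n}G_n^+-U_\kappa(\one_{Y\setminus A_n}G_n^-)+o(1)
 \qquad\text{in }L^q(\T).
\]
Now use $|G_n^\pm|\le\kappa^{1/2}g_n$, the uniform $L^q$ bound for $U_\kappa$,
and the boundedness of $G_n^+$ on $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Put $\varrho_n=1+|E_n|$ and $N_n=\Phi(c_n,\varrho_n)\ge\varrho_n$. Fix $B\ge1$,
and let $Y=\{|E|+|\overline S|\le B\}$. On $Y$,
\begin{equation}\label{eq:onY}
 |e_n|\le(1+B)\varrho_n,\qquad |s_n|\le(C_0+B)N_n/\varrho_n .
\end{equation}
Constants $C_B$ may depend on $B$, but not on $n$ or on the level $\mu$ below.

\smallskip
\emph{Step 1: choice of viscosities.} Fix $\mu\ge1$. Define measurable
functions $\lambda_n,\lambda:Q\to[1,\mu]$ by
\[
 \Phi(c_n,\lambda_n)=\mu=\Phi(c,\lambda).
\]
By {\bf (A.1)},
\[
 p^-\,|\log(\lambda/\lambda_n)|\le\bigl|\log\bigl(\Phi(c_n,\lambda)/\mu\bigr)\bigr|
 \to0\qquad\text{a.e.}
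\]
Hence the set $\mathcal B_n$ where $\lambda_n/\lambda\notin[\frac12,2]$
satisfies $|\mathcal B_n|\to0$. Split $Y$ into the finitely many sets
\[
 Y^k=Y\cap\{2^k\le\lambda<2^{k+1}\},\qquad 0\le k\le\log_2\mu .
\]
On $Y^k$ we use the viscosity $\kappa=\mu\,4^{-k}$.

By {\bf (A.1)} again, $\varrho_n/\lambda_n$ lies between $(N_n/\mu)^{1/p^+}$
and $(N_n/\mu)^{1/p^-}$. The four numbers $1/p^\pm$ and $1-1/p^\pm$ belong to
$[1/q_0',1/q_0]$. Therefore
\[
 \max\Bigl\{\frac{\varrho_n}{\lambda_n},\,
 \frac{N_n}{\mu}\cdot\frac{\lambda_n}{\varrho_n}\Bigr\}
 \le\Theta\Bigl(\frac{N_n}\mu\Bigr),\qquad
 \Theta(x):=\begin{cases}x^{1/q_0'},&x\le1,\\ x^{1/q_0},&x>1.\end{cases}
\]
On $Y^k\setminus\mathcal B_n$ we have $2^{k-1}\le\lambda_n\le2^{k+2}$. There,
by \eqref{eq:onY}, the function $g_n$ of Lemma \ref{lem:trunc} satisfies
\begin{equation}\label{eq:gn}
 g_n=\mu^{1/2}\Bigl(\frac{|e_n|}{2^k}+\frac{2^k|s_n|}{\mu}\Bigr)
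 \le C_B\,\mu^{1/2}\,\Theta(N_n/\mu).
\end{equation}

\smallskip
\emph{Step 2: the estimate at one level.} Since $q<q_0$, the number
\[
 \sigma=\min\{1-q/q_0,\ q'/q_0'-1\}
\]
is positive. Put
\[
 \omega_\mu(N)=\min\{N/\mu,\mu/N\}^\sigma,\qquad
 I_n^k=\int_{Y^k}N_n\,\omega_\mu(N_n),\qquad A_n=Y^k\cap\{N_n\le\mu\}.
\]
By \eqref{eq:onY}, $e_n$ and $s_n$ are uniformly bounded on $A_n$. From
\eqref{eq:gn},
\begin{align*}
 \int_{A_n\setminus\mathcal B_n}g_n^{q'}
 &\le C_B\,\mu^{q'/2-1}\int_{A_n}N_n\Bigl(\frac{N_n}\mu\Bigr)^{q'/q_0'-1}
 \le C_B\,\mu^{q'/2-1}I_n^k,\\
 \int_{(Y^k\setminus A_n)\setminus\mathcal B_n}g_n^{q}
 &\le C_B\,\mu^{q/2-1}\int_{Y^k\setminus A_n}N_n\Bigl(\frac\mu{N_n}\Bigr)^{1-q/q_0}
 \le C_B\,\mu^{q/2-1}I_n^k .
\end{align*}
The omitted integrals over $\mathcal B_n$ tend to zero. Indeed, $g_n$ is
uniformly bounded on $A_n$, and it is bounded in $L^{q_0}(Q)$. When we raise
the two lines to the powers $1/q'$ and $1/q$ and multiply, the powers of $\mu$
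cancel. Since $I_n^k\le\Lambda$, Lemma \ref{lem:trunc} gives
$\int_{A_n}s_n:e_n\le C_BI_n^k+o(1)$. Summing over $k$,
\begin{equation}\label{eq:level}
 \int_{Y\cap\{N_n\le\mu\}}s_n:e_n\le C_B\int_QN_n\,\omega_\mu(N_n)+o(1).
\end{equation}

\smallskip
\emph{Step 3: averaging over levels.} Define
\[
 d_n=\bigl(\bS(c_n,E_n)-\bS(c_n,E)\bigr):e_n
 =s_n:e_n+\bigl(\overline S-\bS(c_n,E)\bigr):e_n .
\]
By monotonicity, $d_n\ge0$. On $Y$, the factor $\overline S-\bS(c_n,E)$ is
bounded by $C_B$ and converges a.e. So the integral over $Y$ of the last term
tends to zero, by \eqref{eq:es}. Its integral over $Y\cap\{N_n>\mu\}$ is at
most
\[
 C_B\int_{\{N_n>\mu\}}N_n^{1/p^-}\le C_B\Lambda\,\mu^{1/p^--1}
\]
in absolute value. With \eqref{eq:level}, this yields
\[
 \int_{Y\cap\{N_n\le\mu\}}d_n\le C_B\int_QN_n\,\omega_\mu(N_n)
 +C_B\Lambda\,\mu^{1/p^--1}+o(1).
\]
Fix $J\in\mathbb N$, and average this inequality over $\mu=2^j$ with
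$J<j\le2J$. We have $d_n\ge0$, and
$\sum_{j\in\mathbb Z}\omega_{2^j}(N)\le2/(1-2^{-\sigma})$ for all $N>0$.
Therefore
\[
 \limsup_{n\to\infty}\int_{Y\cap\{N_n\le2^J\}}d_n
 \le C_B\Lambda\Bigl(\frac1J+2^{-J(1-1/p^-)}\Bigr).
\]
Also $|\{N_n>2^J\}|\le2^{-J}\Lambda$. Letting $J\to\infty$ and using
Chebyshev's inequality, we find that $d_n\to0$ in measure on $Y$. Letting
$B\to\infty$, the same holds on $Q$.

\smallskip
\emph{Step 4: conclusion.} Pass to a subsequence with $d_n\to0$ a.e. Fix a
point at which $d_n\to0$ and $c_n\to c$. Suppose that $|e_n|\ge\eta>0$ there
along a subsequence, and put $\hat e_n=e_n/|e_n|$. We may assume that
$\hat e_n\to\hat e$. By monotonicity along the segment from $E$ to $E_n$,
\[
 d_n\ge\bigl(\bS(c_n,E+\eta\hat e_n)-\bS(c_n,E)\bigr):\eta\hat e_n
 \to\bigl(\bS(c,E+\eta\hat e)-\bS(c,E)\bigr):\eta\hat e>0,
\]
which is a contradiction. Hence $E_n\to E$ and $\bS(c_n,E_n)\to\bS(c,E)$ a.e.
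Both sequences are bounded in $L^{q_0}(Q)$, so they converge in $L^1(Q)$.
\end{proof}

\section{Solution to the original model}\label{sec:limit}

We return to the variables in \eqref{eq:as}, with $q$ as in \eqref{eq:q}.

\begin{lem}[pathwise limit]\label{lem:limit}
Almost surely, $c_n\to c$ in $L^2(Q)$, $Du_n\to Du$ in $L^1(Q)$, and
$\Sigma_n\to\bS(c,Du)-u\otimes u$ in $L^1(Q)$. Moreover, a.s., \eqref{eq:weak-c}
holds, and for all $t\in[0,T]$ and $\varphi\in\cV$,
\begin{equation}\label{eq:lim-u}
 (u(t),\varphi)+\int_0^t\!\!\int_\cO\bigl(\bS(c,Du)-u\otimes u\bigr):\nabla\varphi
 =(u(0),\varphi)+\int_0^t(f,\varphi)\,ds+\langle M(t),\varphi\rangle .
\end{equation}
\end{lem}

\begin{proof}
Fix a sample point at which \eqref{eq:as}, \eqref{eq:supE} and all the
identities and bounds for the approximations hold. By \eqref{eq:b1}, $u$ lies
in $L^{p^-}(0,T;V_{p^-})\cap L^\ell(Q)$. It is bounded in $H$ and continuous in
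$\V^*$, hence weakly continuous in $H$. Likewise, $c$ is weakly continuous in
$L^2(\cO)$, and $0\le c\le1$.

Since $u_n\to u$ in $L^2(0,T;H)$, and $u_n$ is bounded in $L^\infty(0,T;H)$, we
have $b_n\to u$ in $L^2(0,T;H)$. By the $L^\ell$ bound and the choice of $q$,
\begin{equation}\label{eq:conv}
 u_n\otimes b_n-u\otimes u=u_n\otimes(b_n-u)+(u_n-u)\otimes u\to0
 \qquad\text{in }L^q(Q).
\end{equation}

\emph{The concentration.} In the diffusive case, $c_n$ is bounded in
$L^2(0,T;H^1)$ and converges in $C([0,T];(H^1)^*)$. By interpolation it
converges in $L^2(Q)$.

In the transport case, $c_n\rightharpoonup c$ in $L^2(Q)$, which is enough to
obtain \eqref{eq:weak-c}. Extend $c$ and $u$ by zero to $\R^d$. Then $c$ is a
bounded, compactly supported solution of $\partial_tc+\Div(cu)=0$, and the
field $u\in L^1(0,T;W^{1,1}(\R^d))$ is solenoidal. By the renormalization
theorem of DiPerna and Lions \cite[Section II]{DL}, $G(c)$ solves the same
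equation with datum $G(c_0)$, for every $G\in C^1(\R)$ with $G(0)=0$. Taking
$G(c)=c^2$ gives $\norm{c(t)}=\norm{c_0}=\norm{c_n(t)}$ for a.e.\ $t$. Thus
$c_n\to c$ in $L^2(Q)$ in this case too.

\emph{The strain rate.} Set
\[
 w_n=u_n-z_n,\qquad Z_n=Dz_n,\qquad
 H_n=n^{-1}|Du_n|^{r-2}Du_n-u_n\otimes b_n-\nabla z_n .
\]
Subtracting \eqref{eq:z} from \eqref{eq:app-u} removes $M_n$ and gives
\[
 \partial_tw_n=\Div(S_n+H_n)+f\qquad\text{modulo gradients}.
\]
The sequences $w_n$, $Z_n$ and $H_n$ converge in $L^q(Q)$, by \eqref{eq:as},
\eqref{eq:b2} and \eqref{eq:conv}. Also $Dw_n+Z_n=Du_n$, and
$\int_Q\Phi(c_n,1+|Du_n|)\le\cE_n$. Theorem \ref{thm:compact} therefore shows
that $Du_n\to Du$ and $S_n\to\bS(c,Du)$ in $L^1(Q)$. This gives the convergence
of $\Sigma_n$, and \eqref{eq:lim-u} follows from \eqref{eq:app-u}.

Finally, translations are continuous in $L^1$, so $\theta_nc_n\to c$ and
$\theta_nDu_n\to Du$ in $L^1(Q)$. In the diffusive case, the bounded sequence
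$K_n$ thus converges in measure to $\bK(c,Du)$, while
$\nabla c_n\rightharpoonup\nabla c$ in $L^2(Q)$. This proves \eqref{eq:weak-c}.
\end{proof}

Let $\{\mathcal F_t\}$ be the usual augmentation of the filtration generated by
the continuous processes $u,c,M,W$. We identify $M$ by the method of
\cite{BO}.

\begin{lem}\label{lem:mart}
$W$ is a cylindrical $\{\mathcal F_t\}$-Wiener process, and
$M(t)=\int_0^t\beta(u)\,dW$.
\end{lem}

\begin{proof}
Fix $\varphi\in\cV$, and put $m_n=\langle M_n,\varphi\rangle$. On the original
probability space, the following processes are martingales:
\begin{gather*}
 W_k,\qquad W_kW_l-\delta_{kl}t,\qquad m_n,\\
 m_n^2-\int_0^t\norm{\beta(u_n)^*\varphi}_\U^2\,ds,\qquad
 m_nW_k-\int_0^t(\beta(u_n)\psi_k,\varphi)\,ds .
\end{gather*}
At each time, they are continuous functions of $X_n\in\mathcal X$. By Lemma
\ref{lem:energy}, they are bounded in $L^2(\Omega)$.

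The increment of each process over $[s,t]$ is orthogonal to every bounded
continuous function of the restriction of $(u_n,c_n,M_n,W)$ to $[0,s]$. This
property depends only on the law of $X_n$. It passes to the limit in
\eqref{eq:as} by Vitali's theorem. The limit processes are continuous, so they
are martingales for the augmented filtration as well.

By L\'evy's characterization, the $W_k$ are independent
$\{\mathcal F_t\}$-Brownian motions. The process $u$ is adapted and weakly
continuous in $H$, hence predictable. The last two martingales show that
$\langle M,\varphi\rangle-\bigl(\int_0^\cdot\beta(u)\,dW,\varphi\bigr)$ has zero
quadratic variation. It starts at zero, so it vanishes. Now let $\varphi$ run
through a countable subset of $\cV$ that is dense in $\V$.
\end{proof}

It remains to find the pressure. We use de Rham's theorem in the following form
\cite[Section II.2]{So}. On a bounded connected Lipschitz domain, and for
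$1<q<\infty$, the gradient is an isomorphism from the mean-zero functions in
$L^q(\cO)$ onto the functionals in $W^{-1,q}(\cO)^d$ that vanish on $\cV$.

\begin{prop}\label{prop:pressure}
There is an adapted process $\cP$, with mean zero and with paths in
$C([0,T];L^q(\cO))$, such that \eqref{eq:weak-u} holds.
\end{prop}

\begin{proof}
Consider the residual
\[
 \mathcal R(t)=u(t)-u(0)-\int_0^t\bigl[\Div\bigl(\bS(c,Du)-u\otimes u\bigr)+f\bigr]ds
 -\int_0^t\beta(u)\,dW .
\]
The flux belongs to $L^q(Q)$ a.s., and $L^2(\cO)$ embeds compactly in
$W^{-1,q}(\cO)$. So $\mathcal R$ is an adapted process with continuous paths in
$W^{-1,q}(\cO)^d$. By Lemmas \ref{lem:limit} and \ref{lem:mart}, a.s., it
vanishes on $\cV$ for all $t$. Define $\cP(t)$ by
$\nabla\cP(t)=-\mathcal R(t)$. The inverse of the gradient is a fixed bounded
linear map, so $\cP$ is adapted and continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
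The path properties and the equations in Definition \ref{def:sol} were
established above. Each $u_n(0)$ has law $\mu_0$, and $u_n(0)\to u(0)$ in
$\V^*$, so $u(0)$ has law $\mu_0$. Weak lower semicontinuity, Lemma
\ref{lem:limit} and Fatou's lemma give
\[
 \sup_{t\le T}\norm{u(t)}^2+\int_Q\Phi(c,1+|Du|)\le\cE\qquad\text{a.s.}
\]
By Lemma \ref{lem:energy} and Fatou's lemma, $\E\,\cE^2\le C$.

If $\beta=0$ and $\mu_0=\delta_{u_0}$, then $u_n$ and $c_n$ are deterministic,
and so are their limits. In \eqref{eq:ito} we drop the term $n^{-1}|Du_n|^r$.
We have $u_n(t)\rightharpoonup u(t)$ in $H$ for every $t$. The functions
$S_n:Du_n\ge-C_0$ converge in measure to $\bS(c,Du):Du$. Fatou's lemma now
gives \eqref{eq:energy-ineq}.
\end{proof}

\section{Examples}\label{sec:examples}

We list four models covered by Theorem \ref{thm:main}. In each of them the
noise may be present or absent, and the exponents may range over any compact
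subinterval of $(2d/(d+2),\infty)$. For $d=3$ this is $(6/5,\infty)$.

\medskip
\noindent{\bf Stochastic power-law fluids.} Take \eqref{eq:power} with constant
$p$. In three dimensions, the theorem extends the range $p>8/5$ of \cite{Br}
to the deterministic range $p>6/5$ of \cite{DRW}.

\medskip
\noindent{\bf Electrorheological fluids.} Take \eqref{eq:power} with any
measurable $p(t,x)$. The index may jump in time, in space, or both.

\medskip
\noindent{\bf Synovial fluids.} Take \eqref{eq:power} with a continuous
function $p(c)$, in the diffusive case. In three dimensions, the condition
$p^->5/2$ of \cite{Ko} becomes $p^->6/5$. The concentration is only required
to be bounded and measurable initially.

\medskip
\noindent{\bf Two immiscible fluids.} Consider two fluids of equal density,
without surface tension. Take $\bK\equiv0$, let $c_0$ be the indicator function
of a measurable set, and put
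\[
 \bS=c\,|D|^{p_1-2}D+(1-c)|D|^{p_2-2}D,\qquad
 \Phi=c\,\varrho^{p_1}+(1-c)\varrho^{p_2}.
\]
Renormalization with $G(c)=c(1-c)$ shows that $c$ remains an indicator
function. We obtain a weak solution in which each phase obeys its own power
law, however far apart $p_1$ and $p_2$ are. Replacing $c$ by a given measurable
function $a:Q\to[0,1]$ gives the double phase law, again with no restriction on
$|p_1-p_2|$.

\medskip
Theorem \ref{thm:main} does not assert uniqueness or energy equality. It does
not cover $p^-\le2d/(d+2)$, variable density, or the anisotropic and
non-doubling growth allowed in \cite{CGSW}.

\end{document}
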